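\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Self-normalized Koml\'os--Major--Tusn\'ady approximation\\ under a finite third moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a martingale $S_k=\sum_{i\le k}X_i$ with sum of squares $[S]_k=\sum_{i\le k}X_i^2$, and assume only that $\E[|X_i|^3|\F_{i-1}]\le\gamma\,\E[X_i^2|\F_{i-1}]$. We construct a Brownian motion $B$ such that $S_k=B([S]_k)+O(\ln [S]_k)$, with an exponential tail bound for the error. Thus self-normalization reduces the exponential moment in the Koml\'os--Major--Tusn\'ady theorem to a third moment. For i.i.d.\ variables with one light tail, the third moment is also necessary for this bound. We give the corresponding bound under $2+\rho$ moments. As an application we obtain Cram\'er type moderate deviations for boundary crossing by self-normalized martingales, with no concentration assumption on the conditional variance.

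\medskip\noindent
\emph{Keywords:} martingales; self-normalization; strong approximation; Cram\'er type moderate deviations; boundary crossing.
\end{abstract}

\section{Introduction}

Suppose first that $X_1,X_2,\dots$ are i.i.d.\ with mean zero and variance one, and write
$$S_n=\sum_{i=1}^nX_i,\qquad [S]_n=\sum_{i=1}^nX_i^2,\qquad W_n=S_n/\sqrt{[S]_n}.$$
If $X_1$ has an exponential moment, Cram\'er's theorem gives $\PP(S_n\ge x\sqrt n)\sim1-\Phi(x)$ for $0\le x=o(n^{1/6})$, where $\Phi$ is the standard normal distribution function. The pathwise form of this fact is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} (KMT): there is a Brownian motion $B$ such that
\begin{equation}\label{kmt}
\PP\Big(\max_{k\le n}|S_k-B(k)|>C(\ln n+x)\Big)\le e^{-x},\qquad n\ge1,\ x\ge1.
\end{equation}
The exponential moment cannot be weakened, because a Brownian path cannot follow a large jump. With $p>2$ moments the optimal almost sure rate is $o(n^{1/p})$ \cite{KMT,Major}, and the error has only polynomial tails.

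For Cram\'er's theorem, self-normalization removes this obstacle. Shao \cite{S99} and Jing, Shao and Wang \cite{JSW} proved that if $\E|X_1|^{2+\rho}<\infty$ with $\rho\in(0,1]$, then
\begin{equation}\label{jsw}
\PP(W_n\ge x)\sim1-\Phi(x),\qquad 0\le x=o(n^{\rho/(4+2\rho)}).
\end{equation}
The self-normalized maximum of the partial sums was treated by Liu, Shao and Wang \cite{LSW}, and recently, with sharp error bounds, in \cite{LSSX}. Fan, Grama, Liu and Shao \cite{FGLS} extended (\ref{jsw}) to martingales whose conditional variance is almost surely close to a constant. Fan and Shao \cite{FS} replaced this restriction by exponential concentration around a constant.

Each of these theorems concerns one statistic and has its own proof. It is natural to ask whether the self-normalized theory also has a pathwise form, that is, an inequality like (\ref{kmt}) under low moments. The self-normalized invariance principles of \cite{RS,CSW} give weak convergence. The Skorokhod embedding \cite{Str,HH} applies to martingales, but its error is at least of order $n^{1/4}$. Extensions of KMT to dependent sequences, such as \cite{BLW,MR}, use a deterministic clock and meet the same moment obstruction as (\ref{kmt}).

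We show that the answer is yes, provided that time is measured by the sum of squares. For i.i.d.\ variables with $\E|X_1|^3<\infty$, Theorem \ref{main} gives a Brownian motion such that
\begin{equation}\label{new}
\PP\Big(\sup_{k:\,[S]_k\le t}|S_k-B([S]_k)|>C(\ln t+x)\Big)\le e^{-x},\qquad t\ge1,\ x\ge1.
\end{equation}
In particular $S_n=B([S]_n)+O(\ln n)$ almost surely, whereas the usual clock allows only $o(n^{1/3})$. To our knowledge this is new even for symmetric i.i.d.\ variables. We prove it for all martingales that satisfy the conditional moment assumption of \cite{FGLS}, with no assumption on the size or the concentration of the conditional variance.

The reason why (\ref{new}) is possible is as follows. A jump of size $a$ advances the clock by $a^2$, and a Brownian path often moves by about $a$ in time $a^2$. Under a third moment, large jumps are rare enough to be placed where the path already has the required increment. The times $[S]_k$ are therefore in general not stopping times of $B$.

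Section \ref{s2} states the approximation theorem, a converse, and the resulting moderate deviations. Section \ref{s3} contains the coupling for a single step and other lemmas. Section \ref{s4} proves the theorems.

We write $c$ for a positive absolute constant and $c_\alpha$ for a positive constant depending only on $\alpha$. Their values may change from line to line. All Brownian motions are standard, $\varphi_s$ is the $N(0,s)$ density, and $\varphi=\varphi_1$.

\section{Main results}\label{s2}

Let $(X_i,\F_i)_{i\ge1}$ be square integrable martingale differences. A finite sequence is continued by zeros. Put $\sigma_i^2=\E[X_i^2|\F_{i-1}]$ and, for $k\ge0$,
$$S_k=\sum_{i=1}^kX_i,\qquad [S]_k=\sum_{i=1}^kX_i^2,\qquad \langle S\rangle_k=\sum_{i=1}^k\sigma_i^2 .$$
Our standing assumption is condition (A4) of \cite{FGLS}:
\begin{description}
\item[(A)] For some $\rho\in(0,1]$ and $\gamma>0$,
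$$\E[|X_i|^{2+\rho}|\F_{i-1}]\le\gamma^\rho\,\E[X_i^2|\F_{i-1}],\qquad i\ge1 .$$
\end{description}
It holds for every centered i.i.d.\ sequence with a finite moment of order $2+\rho$.

\begin{thm}\label{main}
Assume (A). On an extension of the probability space there is a Brownian motion $B$ such that
$$R(t)=\sup_{k:\,[S]_k\le t}\big|S_k-B([S]_k)\big|$$
satisfies the following for all $t\ge\gamma^2$ and $x\ge1$.
\begin{description}
\item[{[i]}] If $\rho=1$, then
\begin{equation}\label{m1}
\PP\Big(R(t)>c\,\gamma\big(\ln(t/\gamma^2)+x\big)\Big)\le e^{-x}.
\end{equation}
\item[{[ii]}] If $\rho\in(0,1)$, then
\begin{equation}\label{m2}
\PP\Big(R(t)>c_\rho\,\gamma^\rho\,(t+\gamma^2x)^{(1-\rho)/2}\,x^{(1+\rho)/2}\Big)\le e^{-x}.
\end{equation}
\end{description}
\end{thm}

Taking $t=2^j$ and $x=2\ln j$, the Borel--Cantelli lemma gives almost sure rates.

\begin{corollary}\label{as}
Assume (A). Almost surely on $\{[S]_\infty=\infty\}$,
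$$S_n-B([S]_n)=\begin{cases}O(\ln[S]_n)&\text{if }\rho=1,\\[2pt] O\big([S]_n^{(1-\rho)/2}(\ln\ln[S]_n)^{(1+\rho)/2}\big)&\text{if }\rho<1.\end{cases}$$
\end{corollary}

For Rademacher variables $[S]_n=n$, and $O(\ln n)$ cannot be replaced by $o(\ln n)$ \cite{Bar}. So the rate for $\rho=1$ is optimal. For $\rho<1$ the exponent $(1-\rho)/2$ is smaller than the exponent $1/(2+\rho)$ that is optimal for the usual clock. We do not claim that this almost sure rate is best possible. The next theorem shows, however, that the order of the moment in both (\ref{m1}) and (\ref{m2}) is sharp.

\begin{thm}\label{conv}
Let $\rho\in(0,1]$, and let $(X_i)$ be i.i.d.\ with $\E X_1=0$, $\E X_1^2=1$ and $\E(X_1^+)^{2+\rho}<\infty$. Suppose that the conclusion of Theorem \ref{main} holds with this $\rho$, for some $\gamma>0$ and some Brownian motion.
\begin{description}
\item[{[i]}] If $\rho=1$, then $\E|X_1|^3<\infty$.
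\item[{[ii]}] If $\rho<1$, then $\PP(|X_1|>y)=O(y^{-2-\rho})$ as $y\to\infty$.
\end{description}
\end{thm}

In particular, when $\E(X_1^+)^3<\infty$, inequality (\ref{new}) holds if and only if $\E|X_1|^3<\infty$.

The exceptional probability in Theorem \ref{main} is exponentially small, so the theorem controls relative errors. For an interval $I\subset[1,\infty)$, possibly unbounded, and a continuous function $f$ on $I$, set
\begin{align*}
P_S(f)&=\PP\big(S_k\ge f([S]_k)\text{ for some $k$ with }[S]_k\in I\big),\\
P_B(f)&=\PP\big(B(t)\ge f(t)\text{ for some }t\in I\big).
\end{align*}
The left endpoint $1$ is only a normalization. For i.i.d.\ variables divided by $\sqrt n$, the number $\gamma$ is of order $n^{-1/2}$.

\begin{thm}\label{cram}
Assume (A) with $\gamma\le1/2$.
\begin{description}
\item[{[i]}] For all $1\le x\le\gamma^{-1}$, and all $I$ and $f$ with $P_B(f)\ge1-\Phi(x)$,
$$\frac{P_S(f)}{P_B(f)}\le\exp\Big\{c_\rho\,\gamma^\rho\,x\,\big(x^2+|\ln\gamma|\big)^{(1+\rho)/2}\Big\}.$$
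\item[{[ii]}] Let $I=[1,b]$ with $b>1$ fixed, and assume that $[S]_\infty>b$ almost surely. Then, as $\gamma\to0$,
$$\frac{P_S(f)}{P_B(f)}=1+o(1)$$
uniformly for $1\le x=o(\gamma^{-\rho/(2+\rho)})$ and for all $x$-Lipschitz functions $f$ with $|f|\le x$.
\end{description}
\end{thm}

Theorem \ref{cram} is a relative error version, for martingales, of the boundary crossing limit theorem of Robbins and Siegmund \cite{RoS}. By part [i], a sequential test calibrated on Brownian motion has at most $1+o(1)$ times its nominal level, even over an infinite horizon. This holds for all levels $\exp\{-o(\gamma^{-2\rho/(2+\rho)})\}$. The choice $f(t)=x\sqrt t$ in part [ii] gives the following.

\begin{corollary}\label{cw}
Assume (A), fix $b>1$, and let $[S]_\infty>b$ almost surely. Then, as $\gamma\to0$,
$$\PP\big(W_k\ge x\text{ for some $k$ with }1\le[S]_k\le b\big)=(1+o(1))\,\PP\Big(\max_{1\le t\le b}B(t)/\sqrt t\ge x\Big)$$
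uniformly for $0\le x=o(\gamma^{-\rho/(2+\rho)})$.
\end{corollary}

For i.i.d.\ variables this is the range of (\ref{jsw}). The left side equals the largest value of $\PP(W_N\ge x,\,1\le[S]_N\le b)$ over all stopping times $N$. The corollary therefore identifies what replaces $1-\Phi(x)$ when the sum of squares is known only up to a factor $b$. It complements the expansions of \cite{FGLS,FS}, which concern a fixed time and a concentrated variance.

\section{Preliminary lemmas}\label{s3}

We continue the martingale after its last step by an independent Brownian motion. We then absorb the steps into this Brownian motion one at a time, from the last to the first. When $\rho=1$, absorbing step $k$ moves the path at distance $u$ by about $\gamma\sigma_k^2/u$. Summing over $k$ produces the logarithm.

Lindeberg replacement combined with a coupling at each step was used for the terminal value of a sum in \cite{Zhai}, and of a martingale in \cite{FKS}. Here the whole future path is coupled. We use the innovations theorem of filtering theory \cite{FKK}; related stochastic constructions appear in \cite{EMZ}. We also use one conditional quantile transform, as in \cite{KMT}. Large jumps are handled by first splitting the law of a step into laws with a single large atom.

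In this section $\mu$ is a centered law with variance $\sigma^2$ such that
\begin{equation}\label{norm}
\int|z|^{2+\rho}\mu(dz)\le\sigma^2/20 .
\end{equation}
By Jensen's inequality, $\sigma\le1/20$. Put $M=\int_{|z|>1}|z|^{2+\rho}\mu(dz)\le\sigma^2/20$.

\begin{lemma}\label{split}
If $M>0$, then $\mu=\int\nu_a\,\pi(da)$, where $\pi$ is a probability on $\{|a|>1\}$ and
$$\nu_a=\epsilon_a\,\mathrm{Dirac}_a+(1-\epsilon_a)\nu_a^0,\qquad \epsilon_a=M|a|^{-2-\rho}.$$
Here $\nu_a^0$ is a probability on $[-1,1]$, the law $\nu_a$ is centered, and $\int|z|^{2+\rho}\nu_a(dz)\le\sigma^2$.
\end{lemma}

\begin{proof}
Let $q=\mu(|z|>1)\le M$. Let $\mu_0$ be $\mu$ conditioned on $[-1,1]$, with mean $m_0$ and variance $s_0^2$. Then $|m_0|\le2M$ and $s_0^2\ge\sigma^2-M-4M^2\ge\sigma^2/2$. Define
$$\pi(da)=M^{-1}|a|^{2+\rho}\one_{\{|a|>1\}}\mu(da),\qquad b_a=\frac{\epsilon_aa+(1-\epsilon_a)m_0}{s_0^2},$$
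$$(1-\epsilon_a)\nu_a^0(dz)=\big(1-\epsilon_a-b_a(z-m_0)\big)\mu_0(dz).$$
Since $|b_a|\le6M/\sigma^2\le3/10$, the last density lies in $[0,2]$. So $\nu_a$ is a probability and satisfies the moment bound. It is centered by the choice of $b_a$. Finally, $\epsilon_a\pi(da)$ is the restriction of $\mu$ to $\{|a|>1\}$. Hence $\int\epsilon_a\,d\pi=q$ and, as $\mu$ is centered, $\int b_a\,d\pi=0$. This gives $\int\nu_a\,d\pi=\mu$.
\end{proof}

Given a random variable $X$ and an independent Brownian motion $\beta$, set
\begin{equation}\label{Y}
Y(s)=X+\beta(s-X^2),\quad s\ge X^2,\qquad\qquad \xi(u)=uY(1/u),\quad \xi(0)=0 .
\end{equation}
Let $(\G_u)$ be the filtration generated by $\xi$. For $z^2<s$ and a law $\nu$, define
$$w_{s,y}(z)=\frac{\varphi_{s-z^2}(y-z)}{\varphi_s(y)},\qquad
m_\nu(s,y)=\frac{\displaystyle\int\frac{sz-z^2y}{s-z^2}\,w_{s,y}(z)\,\nu(dz)}{\displaystyle\int w_{s,y}(z)\,\nu(dz)} .$$

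\begin{lemma}\label{innov}
Let the law $\nu$ of $X$ be supported in $[-r,r]$; it need not be centered. Then
$$\xi(u)-\int_{1/u}^\infty m_\nu(s,Y(s))\,\frac{ds}{s^2},\qquad 0\le u\le\frac1{2r^2},$$
is a $(\G_u)$-Brownian motion.
\end{lemma}

\begin{proof}
The process $\tilde\beta(v)=v\beta(1/v)$ is a Brownian motion, and
$$\xi(u)=uX+(1-uX^2)N(u),\qquad N(u)=\tilde\beta\big(u/(1-uX^2)\big).$$
Given $X$, the process $N$ is a continuous martingale with $d\langle N\rangle=(1-uX^2)^{-2}du$. Hence $\xi(u)-\int_0^u\alpha_v\,dv$ is a Brownian motion in the filtration $\sigma(X)\vee\G_u$, where, with $s=1/v$,
$$\alpha_v=X-X^2N(v)=\frac{sX-X^2Y(s)}{s-X^2}.$$
Since $\E|\alpha_v|$ is bounded, $\xi(u)-\int_0^u\E[\alpha_v|\G_v]\,dv$ is a continuous $(\G_u)$-martingale with quadratic variation $u$. By L\'evy's theorem it is a $(\G_u)$-Brownian motion. The increments of $Y$ after time $s$ are independent of $(X,Y(s))$, so Bayes' formula gives $\E[\alpha_v|\G_v]=m_\nu(s,Y(s))$.
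\end{proof}

The next lemma is where self-normalization takes the place of exponential moments.

\begin{lemma}\label{drift}
Let $\nu$ be supported in $\{z^2\le s/2\}$, with $\nu([-1,1])\ge1/2$. Put $\delta=(|y|+\sqrt s)/s$. Then
$$\int w_{s,y}\,d\nu\ge c\,e^{-2\delta^2},\qquad
|m_\nu(s,y)|\le c\,e^{2\delta^2}\Big(\Big|\int z\,d\nu\Big|+\delta^{1+\rho}\int|z|^{2+\rho}d\nu\Big).$$
\end{lemma}

\begin{proof}
With $\vartheta=yz/s$ and $\tau=z^2/s\le1/2$, we have
\begin{equation}\label{w}
w_{s,y}(z)=\frac1{\sqrt{1-\tau}}\exp\Big\{\frac{\vartheta-\vartheta^2/2-\tau/2}{1-\tau}\Big\}.
\end{equation}
If $|z|\le1$, then $|\vartheta|\le\delta$ and the exponent is at least $-2\delta^2-3/2$. This gives the first bound.

The integrand in the numerator of $m_\nu$ equals $zF(\vartheta,\tau)$, where $F$ is the right side of (\ref{w}) multiplied by $(1-\vartheta)/(1-\tau)$. The function $F$ is smooth and bounded on $\mathbf R\times[0,1/2]$. Also $F(0,0)=1$ and $\partial_\vartheta F(0,0)=0$. Therefore
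$$|F-1|\le c\min\{1,\vartheta^2+\tau\}\le c\,(\delta|z|)^{1+\rho},$$
which gives the second bound.
\end{proof}

If $s\to\infty$ with $y/s=\lambda$ fixed, the weight (\ref{w}) tends to $e^{\lambda z-\lambda^2z^2/2}$. This is the conjugate weight used in \cite{S99,JSW,FGLS}.

\begin{lemma}\label{quant}
Let $Z$ have law $p\,\mathrm{Dirac}_{z_0}+(1-p)N(0,1)$, with $p<1$ and distribution function $H$. Let $U$ be an independent uniform variable on $[0,1]$, and put $Z^*=\Phi^{-1}\big((1-U)H(Z-)+UH(Z)\big)$. Then $Z^*$ is standard normal and
$$|Z^*-Z|\le\frac{p}{(1-p)\varphi(z_0)}.$$
\end{lemma}

\begin{proof}
The argument of $\Phi^{-1}$ is uniform, so $Z^*$ is standard normal. Call the asserted bound $h$. The function $\ln\Phi$ is concave, and its derivative on $(-\infty,z_0]$ is at least $\varphi(z_0)$. Thus, for $y\le z_0$,
$$\Phi(y-h)\le\Phi(y)e^{-p/(1-p)}\le(1-p)\Phi(y)=H(y-).$$
For $y>z_0$ we have $\Phi(y-h)\le\Phi(y)\le H(y-)$. Hence $Z^*\ge Z-h$. By symmetry, $Z^*\le Z+h$.
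\end{proof}

We can now absorb one step. The bound below is small even when the realized value of $X$ is very large.

\begin{proposition}\label{step}
Let $X$ have a law $\mu$ satisfying (\ref{norm}). Let $\beta$ be a Brownian motion and $U$ a uniform variable, with $X,\beta,U$ independent. Define $Y$ by (\ref{Y}), and put $\delta(s)=(|Y(s)|+\sqrt s)/s$. There is a Borel map $\mathcal T$ such that $\beta^*=\mathcal T(\mu,X,\beta,U)$ is a Brownian motion and, almost surely, for all $t\ge\max\{X^2,8\}$,
\begin{equation}\label{one}
|\beta^*(t)-Y(t)|\le c\,\sigma^2\exp\Big\{2\sup_{s\ge t}\delta(s)^2\Big\}\;t\int_t^\infty\delta(s)^{1+\rho}\,\frac{ds}{s^2}.
\end{equation}
\end{proposition}

\begin{proof}
All auxiliary randomness is generated from $U$. If $M>0$, use Lemma \ref{split} to draw a label $a$, given $X$, so that $(a,X)$ has law $\pi(da)\nu_a(dz)$. We work conditionally on $a$, and write $\nu=\nu_a$, $\nu^0=\nu_a^0$ and $\epsilon=\epsilon_a$. If $M=0$, put $\nu=\mu$. We shall construct a Brownian motion $\eta^*$ and set $\beta^*(t)=t\eta^*(1/t)$.

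\emph{Case 1: $M=0$ or $|a|\le2$.} Let $\eta^*$ be the process of Lemma \ref{innov} on $[0,1/8]$, continued by independent Brownian increments. For $t\ge8$,
$$\beta^*(t)-Y(t)=-t\int_t^\infty m_\nu(s,Y(s))\,\frac{ds}{s^2}.$$
Since $\nu$ is centered, (\ref{one}) follows from Lemma \ref{drift}.

\emph{Case 2: $|a|>2$.} Put $T=a^2$ and $u_1=1/(2T)$. The drift $m_\nu$ becomes singular as $s\downarrow T$, so we use it only for $s\ge2T$. Define
$$\widehat m(s)=\begin{cases}m_\nu(s,Y(s)),&s\ge2T,\\ m_{\nu^0}(s,Y(s))\one_{\{X\ne a\}},&\max\{X^2,2\}\le s<2T,\end{cases}$$
$$\eta(u)=\xi(u)-\int_{1/u}^\infty\widehat m(s)\,\frac{ds}{s^2},\qquad 0\le u\le1/\max\{X^2,2\},$$
and continue $\eta$ afterwards by independent Brownian increments. For $s<2T$, the mean of $\nu^0$ has modulus $\epsilon|a|/(1-\epsilon)\le4Ms^{-(1+\rho)/2}$. So Lemma \ref{drift} gives, in both ranges of $s$,
\begin{equation}\label{mhat}
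|\widehat m(s)|\le c\,\sigma^2e^{2\delta(s)^2}\delta(s)^{1+\rho}.
\end{equation}

By Lemma \ref{innov}, $\eta$ is a $(\G_u)$-Brownian motion on $[0,u_1]$. Consider the law of $\eta'(v)=\eta(u_1+v)-\eta(u_1)$, $v\ge0$, given $\G_{u_1}$.

If we also condition on $X\ne a$, then $\eta'$ is a Brownian motion, by Lemma \ref{innov} applied to $\nu^0$.

If we condition instead on $X=a$, then $Y$ on $[T,\infty)$ is a Brownian motion conditioned on $Y(T)=a$. By time inversion, $\xi$ on $[0,2u_1]$ is a Brownian motion conditioned on $\xi(2u_1)=a/T$. Hence $\eta'$ is a Brownian motion conditioned on
$$\eta'(u_1)/\sqrt{u_1}=z_0:=\big(2a-Y(2T)\big)/\sqrt{2T}.$$

Consequently, given $\G_{u_1}$,
$$\eta'(v)=\eta^\circ(v)+Z\,\frac{\min\{v,u_1\}}{\sqrt{u_1}},$$
where $\eta^\circ$ is a Brownian motion conditioned to vanish at $u_1$, and $Z$ is independent of $\eta^\circ$. The law of $Z$ is $p\,\mathrm{Dirac}_{z_0}+(1-p)N(0,1)$, with $p=\PP(X=a|\G_{u_1})$. Replace $Z$ by the variable $Z^*$ of Lemma \ref{quant}, leave $\eta$ unchanged on $[0,u_1]$, and call the result $\eta^*$. It is a Brownian motion.

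At $s=2T$ and $y=Y(2T)$, formula (\ref{w}) gives $w_{s,y}(a)=\sqrt{2e}\,e^{-z_0^2/2}$. By Bayes' formula and Lemma \ref{drift},
$$\frac p{1-p}=\frac{\epsilon\,w_{s,y}(a)}{(1-\epsilon)\int w_{s,y}\,d\nu^0}\le c\,\epsilon\,\varphi(z_0)\,e^{2\delta(2T)^2}.$$
The factor $\varphi(z_0)$ cancels in Lemma \ref{quant}, so $|Z^*-Z|\le c\,\epsilon\,e^{2\delta(2T)^2}$.

The replacement does not change $t\eta(1/t)$ for $t\ge2T$. For $t<2T$ it changes this value by at most
$$\frac{t\,|Z^*-Z|}{\sqrt{2T}}\le c\,M\,t\,T^{-(3+\rho)/2}e^{2\delta(2T)^2}\le c\,\sigma^2\,t^{-(1+\rho)/2}e^{2\delta(2T)^2}.$$
Since $\delta(s)\ge s^{-1/2}$, this is bounded by the right side of (\ref{one}). Together with (\ref{mhat}), this proves (\ref{one}).

In both cases $\beta^*$ is a Brownian motion given the label, and hence unconditionally. Every operation above is given by explicit integrals against $\mu$, so it is jointly Borel in $(\mu,X,\beta,U)$.
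\end{proof}

We shall need two more lemmas to sum the errors. The first part of the next one is from \cite{BT}.

\begin{lemma}\label{super}
Assume (A) with $\gamma^\rho=1/20$. Then
$$\exp\big\{\pm S_k-\tfrac12[S]_k-\tfrac12\langle S\rangle_k\big\}\qquad\text{and}\qquad\exp\big\{\tfrac12\langle S\rangle_k-[S]_k\big\}$$
are supermartingales.
\end{lemma}

\begin{proof}
Use $e^{z-z^2/2}\le1+z+z^2/2$ and $e^{-z^2}\le1-z^2+|z|^{2+\rho}$, which hold for all real $z$.
\end{proof}

\begin{lemma}\label{gauss}
For a Brownian motion $B$ and an integer $m\ge1$, let
$$\Gamma_m(B)=\sup_{v\ge1}\ \sum_{0\le i<m,\ i\le v-1}(v-i)\int_v^\infty\frac{\big(|B(w)-B(i)|+\sqrt{w-i}\,\big)^{1+\rho}}{(w-i)^{3+\rho}}\,dw .$$
For $x\ge1$, with probability at least $1-e^{-x}$,
$$\Gamma_m(B)\le\begin{cases}c\,(\ln m+x)&\text{if }\rho=1,\\ c_\rho\,m^{(1-\rho)/2}x^{(1+\rho)/2}&\text{if }\rho<1.\end{cases}$$
\end{lemma}

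\begin{proof}
Let $\theta=(1-\rho)/8$ if $\rho<1$, and $\theta=1/8$ if $\rho=1$. Put
$$\chi=\sup_{0\le a\le m,\ s>0}\ \frac{|B(a+s)-B(a)|+\sqrt s}{\sqrt s\,\max\{s/m,\,m/s\}^{\theta}}.$$
This variable is finite, and by scaling its law does not depend on $m$. By Fernique's theorem, $\chi^2\le c_\rho x$ with probability at least $1-e^{-x}/2$. The term of the sum with $v-i=u$ is at most
$$c\,\chi^{1+\rho}u^{-(1+\rho)/2}\max\{u/m,\,m/u\}^{2\theta},$$
which decreases in $u$. If $\rho<1$, summing over $u=1,\dots,m$ gives $c_\rho\chi^{1+\rho}m^{(1-\rho)/2}$, as required.

Let $\rho=1$. For $v\ge2m$ the same bound shows that the sum is at most $c\chi^2$. For $j\le v<j+1\le2m$ the sum is at most $4Q_j(B)+4\E Q_j(B)$, where
$$Q_j(g)=\sum_{r=1}^jr\int_0^\infty\frac{(g(j+h)-g(j-r))^2}{(r+h)^4}\,dh,\qquad \E Q_j(B)=\frac12\sum_{r=1}^j\frac1r.$$
By the discrete and continuous Hardy inequalities,
$$Q_j(g)\le\sum_{r=1}^j\frac{(g(j)-g(j-r))^2}{r^2}+\int_0^\infty\frac{(g(j+h)-g(j))^2}{h^2}\,dh\le4\int_0^\infty g'(s)^2ds .$$
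So the Gaussian quadratic form $Q_j(B)$ has the law of $\sum_l\lambda_lZ_l^2$, with $Z_l$ i.i.d.\ standard normal and $0\le\lambda_l\le4$. It follows that $\E e^{Q_j(B)/16}\le e^{\E Q_j(B)/8}\le2j$. Markov's inequality and a union bound over $j<2m$ finish the proof.
\end{proof}

\section{Proof of the main results}\label{s4}

Throughout this section we write $A_k=[S]_k$.

\subsection{Proof of Theorem \ref{main}}

By scaling we may assume that $\gamma^\rho=1/20$. Then the conditional law $\mu_k$ of $X_k$ given $\F_{k-1}$ satisfies (\ref{norm}). Since $R(t)$ is nondecreasing, it is enough to treat $t\ge2$.

\medskip
\emph{Step 1: the construction.} Fix $n$. Take a Brownian motion $\beta_n$ and uniform variables $U_1,\dots,U_n$, independent of each other and of $\F_n$. Define
$$\beta_{k-1}=\mathcal T(\mu_k,X_k,\beta_k,U_k),\qquad k=n,\dots,1.$$
By Proposition \ref{step} and backward induction, $\beta_k$ is a Brownian motion independent of $\F_k\vee\sigma(U_1,\dots,U_k)$. Put $B=\beta_0$.

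This independence also shows that, for $l\le n$, the law of $(X_1,\dots,X_l,B)$ does not depend on $n$. Kolmogorov's extension theorem gives a joint law for the whole sequence $(X_i)$ and $B$. Sampling $B$ from its conditional law given $(X_i)$ realizes it on an extension of the original space. It therefore suffices to bound the error over $k\le n$, with constants that do not depend on $n$.

For $s\ge X_k^2$, put
$$Y_k(s)=X_k+\beta_k(s-X_k^2),\qquad D_k(s)=\beta_{k-1}(s)-Y_k(s),\qquad \delta_k(s)=\frac{|Y_k(s)|+\sqrt s}{s}.$$
Telescoping gives, for $0\le j\le n$ and $v\ge A_j$,
\begin{equation}\label{tele}
B(v)=S_j+\beta_j(v-A_j)+\sum_{k=1}^jD_k(v-A_{k-1}).
\end{equation}

\medskip
\emph{Step 2: a good event.} Let $\varepsilon\in(0,1/2)$ be a constant depending only on $\rho$, to be chosen in Step 4. Put $L=K(\ln t+x)$, where $K\ge4/\varepsilon^2$ is a large constant depending on $\varepsilon$. Define
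$$m=\lfloor t/L\rfloor+1,\qquad \tau_i=\inf\{k\ge0:A_k\ge iL\},\qquad \chi_k=\sup_{s\ge0}\frac{|\beta_k(s)|}{L^{1/4}\max\{s,L\}^{3/4}}.$$
Consider the following events, the first two for all $0\le i<m$.
\begin{description}
\item[(E1)] If $k\ge\tau_i$ and $A_k\le(i+2)L$, then $\langle S\rangle_k-\langle S\rangle_{\tau_i}\le6L$ and $|S_k-S_{\tau_i}|\le5L$.
\item[(E2)] For $0\le u\le2L$ we have $|B(iL+u)-B(iL)|\le L$ and, if $\tau_i\le n$, also $|\beta_{\tau_i}(u)|\le L$.
\item[(E3)] $\sum_{k\le n}\sigma_k^2\,\one_{\{A_{k-1}\le t\}}\,e^{3\chi_k^2}\,\one_{\{\chi_k>\varepsilon\}}\le1$.
\item[(E4)] The bound of Lemma \ref{gauss}, with $x+1$ in place of $x$, holds for $\widetilde B(s)=B(Ls)/\sqrt L$.
\end{description}

Apply the maximal inequality to the supermartingales of Lemma \ref{super}, restarted at $\tau_i$. This shows that (E1) fails with probability at most $3me^{-L}$. Since $\beta_k$ is independent of $\F_k$, (E2) fails with probability at most $4me^{-L/4}$.

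Lemma \ref{super} also gives $\PP(\sup_{k:A_k\le t}\langle S\rangle_k>2t+2y)\le e^{-y}$. Hence $\E\sum_k\sigma_k^2\one_{\{A_{k-1}\le t\}}\le2t+3$. The variable $\sqrt L\,\chi_k$ is independent of $\F_k$ and has a fixed law with Gaussian tails. By Markov's inequality, (E3) fails with probability at most $c\,t\,e^{-\varepsilon^2L/c}$, provided $K$ is large.

So, for $K$ large, all four events hold with probability at least $1-e^{-x}$. From now on we work on their intersection. By (E1) and $\sigma_k\le1$,
\begin{equation}\label{window}
\sum_{k:\ iL\le A_{k-1}<(i+1)L}\sigma_k^2\le7L,\qquad 0\le i<m .
\end{equation}

\medskip
\emph{Step 3: reduction to distant steps.} For $v\ge0$, let
$$\mathcal K(v)=\{1\le k\le n:\ A_k\le\min\{t,v\},\ A_{k-1}\le v-L\}.$$
This is an initial segment of $\{1,\dots,n\}$. Put
$$\Delta=\sup_{v\ge0}\sum_{k\in\mathcal K(v)}|D_k(v-A_{k-1})|.$$
We claim that
\begin{equation}\label{red}
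|S_l-B(A_l)|\le\Delta+6L\qquad\text{whenever }l\le n\text{ and }A_l\le t.
\end{equation}
Indeed, take $v=A_l$, $i=\max\{0,\lfloor v/L\rfloor-1\}$ and $j=\tau_i\le l$. Then $\{1,\dots,j\}\subset\mathcal K(v)$ and $iL\le A_j\le v\le(i+2)L$. So (\ref{red}) follows from (\ref{tele}), (E1) and (E2).

\medskip
\emph{Step 4: the bound on $\Delta$.} Let $A_k\le t$ and $s\ge\max\{L,X_k^2\}$. Because the clock is the sum of squares, $|X_k|\le\sqrt s$, however large $X_k$ is. Therefore
\begin{equation}\label{apriori}
\delta_k(s)\le2s^{-1/2}+\chi_k(L/s)^{1/4}\le(\varepsilon+\chi_k)(L/s)^{1/4}.
\end{equation}
By (\ref{one}), $|D_k(s)|\le c\,\sigma_k^2e^{3\chi_k^2}$. Thus $\Delta$ is finite. By (E3), the steps with $\chi_k>\varepsilon$ contribute at most $c$ to it.

Now let $\chi_k\le\varepsilon$ and $iL\le A_{k-1}<(i+1)L$. Put $w=A_{k-1}+s$. Then $k\in\mathcal K(w)$ and $s\le w-iL\le2s$. Identity (\ref{tele}) with $j=k$ gives $|S_{k-1}+Y_k(s)-B(w)|\le\Delta$. Combining this with (\ref{red}) for $l=k-1$ and with (E2), we get
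$$\delta_k(s)\le2g_i(w)+\frac{\Delta'}s,\qquad g_i(w)=\frac{|B(w)-B(iL)|+\sqrt{w-iL}}{w-iL},\qquad \Delta'=2\Delta+7L.$$
So either $\delta_k(s)\le4g_i(w)$ or $\delta_k(s)\le2\Delta'/s$. Using (\ref{apriori}) in the second case, we obtain
$$\delta_k(s)^{1+\rho}\le16\,g_i(w)^{1+\rho}+4\,\varepsilon^\rho(L/s)^{\rho/4}\,\Delta'/s .$$
Insert this in (\ref{one}), where the exponential factor is now at most $e^2$. For $k\in\mathcal K(v)$ this yields
$$|D_k(v-A_{k-1})|\le c\,\sigma_k^2\bigg((v-iL)\int_v^\infty\frac{g_i(w)^{1+\rho}}{(w-iL)^2}\,dw+\frac{\varepsilon^\rho\Delta'L^{\rho/4}}{(v-iL)^{1+\rho/4}}\bigg).$$
Here $v-iL\ge L$. Sum over $k$ using (\ref{window}), and rescale time by $L$ in the first term. The result is
$$\Delta\le c+c\,L^{(1-\rho)/2}\,\Gamma_m(\widetilde B)+c_\rho\,\varepsilon^\rho(2\Delta+7L),$$
with constants that do not depend on $\varepsilon$ or $K$. Choose $\varepsilon$ so that $c_\rho\varepsilon^\rho\le1/4$. Since $\Delta$ is finite,
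$$\Delta\le c\,L+c\,L^{(1-\rho)/2}\,\Gamma_m(\widetilde B).$$
By (E4) and $mL\le t+L$, the quantity $\Delta+6L$ is at most $c(\ln t+x)$ if $\rho=1$. If $\rho<1$, it is at most $c_\rho(t+x)^{(1-\rho)/2}x^{(1+\rho)/2}$. In view of (\ref{red}), this proves the theorem. \qed

\subsection{Proof of Theorem \ref{conv}}

In this proof $C$ may depend on $\rho$, $\gamma$ and the law of $X_1$. Fix a small $\lambda>0$, and put
$$\zeta_i=\lambda X_i-\lambda^2X_i^2/2,\qquad \psi=\ln\E e^{\zeta_1}.$$
Let $\E_\lambda$ denote expectation under the conjugate law, which has density $e^{\zeta_1-\psi}$. We have $\zeta_1\le1/2$ and $|\zeta_1e^{\zeta_1}-\lambda X_1|\le c\lambda^2X_1^2$. Hence, for small $\lambda$,
$$\E_\lambda X_1^2<2\qquad\text{and}\qquad d:=\E_\lambda\zeta_1\le c_1\lambda^2,$$
where $c_1>0$ is an absolute constant.

For $\eta>0$, let $E_n=\{A_n\le2n,\ |\sum_{i\le n}\zeta_i-nd|\le n\eta\}$. By the law of large numbers under the conjugate law, for large $n$,
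$$\PP(E_n)\ge\tfrac12\exp\{n(\psi-d-\eta)\}.$$

Now apply the assumed inequality with $t=2n$ and $x=c_1\lambda^2n$. For large $n$, it gives $R(2n)\le C\lambda^{1+\rho}n$ outside an event of probability at most $e^{-nd}$. Also $\sum_{i\le n}\zeta_i=\lambda S_n-\lambda^2A_n/2$, and $\PP(\sup_t(\lambda B(t)-\lambda^2t/2)\ge h)\le e^{-h}$ for every real $h$. Therefore
$$\PP(E_n)\le\exp\{-n(d-\eta)+C\lambda^{2+\rho}n\}+e^{-nd}.$$
Letting $n\to\infty$ and then $\eta\to0$, we obtain $\psi\le C\lambda^{2+\rho}$.

Put $g(z)=e^{z-z^2/2}-1-z$. We have shown that $\E g(\lambda X_1)\le C\lambda^{2+\rho}$. For $z\ge0$ we have $|g(z)|\le c\,z^{2+\rho}$. For $z<0$ the function $g$ is positive, with $g(z)\sim|z|^3/3$ at $0$ and $g(z)\sim|z|$ at $-\infty$. Since $\E(X_1^+)^{2+\rho}<\infty$, it follows that
$$\E\min\{\lambda X_1^-,\,(\lambda X_1^-)^3\}\le C\lambda^{2+\rho}\qquad\text{for all small }\lambda>0 .$$
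This gives $\PP(X_1^->1/\lambda)\le C\lambda^{2+\rho}$, which proves [ii]. If $\rho=1$, divide by $\lambda^3$ and let $\lambda\downarrow0$. Monotone convergence gives $\E(X_1^-)^3<\infty$, which proves [i]. \qed

\subsection{Proof of Theorem \ref{cram}}

Deducing relative errors from a coupling with exponential tails is a known method; see \cite{FK}. Let $h(0)=0$ and $\|h\|^2=\int_0^\infty h'(s)^2ds<\infty$. By the Cameron--Martin formula and the Neyman--Pearson lemma, for every measurable set $E$ of paths,
$$\big|\Phi^{-1}(\PP(B+h\in E))-\Phi^{-1}(\PP(B\in E))\big|\le\|h\|.$$
Recall that $\varphi(z)/(1-\Phi(z))\le1+z^+$. Hence, if $x\ge1$ and $\PP(B\in E)\ge1-\Phi(x)$, then
\begin{equation}\label{shift}
e^{-\|h\|(2x+\|h\|)}\le\frac{\PP(B+h\in E)}{\PP(B\in E)}\le e^{2x\|h\|}.
\end{equation}
Put $y=x^2+|\ln\gamma|+2$, so that $e^{-y}\le\gamma(1-\Phi(x))$.

\medskip
\emph{Proof of} [i]. Apply Theorem \ref{main} with $t=2^j$ and with $y+j$ in place of $x$, for every $j\ge1$. Note that $\gamma^2y\le c$. Outside an event of probability at most $e^{-y}$, we get
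$$|S_k-B(A_k)|\le h(A_k)\quad\text{whenever }A_k\ge1,\qquad h(t)=c_\rho\gamma^\rho y^{(1+\rho)/2}\min\{t,\,t^{1/2-\rho/4}\}.$$
Hence $P_S(f)\le P_B(f-h)+\gamma P_B(f)$. Since $\|h\|\le c_\rho\gamma^\rho y^{(1+\rho)/2}$, part [i] follows from (\ref{shift}).

\medskip
\emph{Proof of} [ii]. We have $P_B(f)\ge\PP(B(1)\ge x)=1-\Phi(x)$. In the stated range, $x\gamma^\rho y^{(1+\rho)/2}\to0$. So the upper bound follows from [i].

For the lower bound, we must ensure that the clock does not jump over the Brownian crossing. We do this by conditioning away the large jumps. Fix a small $\eta>0$, and put
$$r=\eta^2/x,\qquad \kappa=\gamma^\rho r^{-2-\rho},\qquad b'=2b+3 .$$
Then $\kappa\to0$, and $q_k:=\PP(|X_k|>r|\F_{k-1})\le\kappa\sigma_k^2$. Since $\langle S\rangle$ is predictable, the formula
$$\frac{d\Q}{d\PP}=\prod_{k:\ \langle S\rangle_k\le b'}\frac{\one_{\{|X_k|\le r\}}}{1-q_k}$$
defines a probability, whose density is at most $e^{2\kappa b'}$.

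Let $d_k$ be the conditional mean of $X_k$ under $\Q$. If $\langle S\rangle_k\le b'$, then $|d_k|\le2\kappa r\sigma_k^2$; otherwise $d_k=0$. Let $S'$ be the $\Q$-martingale with differences $X_k-d_k$, and write $A'_k=[S']_k$. For small $\kappa$, its conditional variances are at least $\sigma_k^2(1-\kappa r^2)-d_k^2\ge\sigma_k^2/2$. So $S'$ satisfies (A) with $c_\rho\gamma$ in place of $\gamma$. Moreover, $\Q$-almost surely,
\begin{equation}\label{prime}
|S'_k-S_k|\le2\kappa b'r,\qquad |A'_k-A_k|\le6\kappa b'r^2\qquad\text{for all }k.
\end{equation}

Let $B$ be the Brownian motion that Theorem \ref{main} associates with $S'$ under $\Q$. Outside an event of $\Q$-probability $o(1-\Phi(x))$, the following two statements hold.
\begin{description}
\item[(a)] $|S_k-B(A'_k)|\le r$ whenever $A_k\le b$.
\item[(b)] Every closed subinterval of $[1,b]$ of length $r^2$ contains some $A_k$.
\end{description}
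Statement (a) follows from (\ref{prime}) and Theorem \ref{main}, applied with $t=b+1$ and with $y$ in place of $x$. For (b), rescale Lemma \ref{super}. It shows that the event $\{A_{k-1}\le b\text{ and }\langle S\rangle_k>b'\text{ for some }k\}$ has $\PP$-probability at most $e^{-c_\rho/\gamma^2}=o(1-\Phi(x))$. Its $\Q$-probability is of the same order. Outside this event $X_k^2\le r^2$ whenever $A_{k-1}\le b$. Since $A_\infty>b$, this gives (b).

Put $\ell=r^2/(b-1)$ and $\theta=1-\ell$. Let $\tau$ be the first $t\in[1,b]$ such that
$$B(\theta t)/\sqrt\theta\ge f(t)+\eta/x .$$
By Brownian scaling and (\ref{shift}) with $h(t)=-(\eta/x)\min\{t,1\}$, we have $\Q(\tau<\infty)\ge e^{-3\eta}P_B(f)$. Given $\tau<\infty$, the strong Markov property and Doob's inequality show that, with probability at least $1-c_b\eta^2$,
$$B(t)\ge B(\theta\tau)-\frac{\eta}{2x}\qquad\text{for all }t\in[\theta\tau,\ \theta\tau+2\ell+r^2].$$

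The interval $[\theta\tau+\ell,\ \theta\tau+\ell+r^2]$ lies in $[1,b]$. By (b), it contains some $A_k$. By (\ref{prime}), $|A'_k-A_k|\le\ell$ once $\kappa$ is small. Also $|A_k-\tau|\le c_br^2$. Using (a) and the assumptions on $f$, we find
$$S_k\ge\sqrt\theta\Big(f(\tau)+\frac\eta x\Big)-\frac\eta{2x}-r\ge f(A_k)+\frac\eta{2x}-r-c_b\,x\,r^2\ge f(A_k),$$
provided $\eta$ is small enough in terms of $b$. Therefore
$$P_S(f)\ge e^{-2\kappa b'}\Big((1-c_b\eta^2)e^{-3\eta}-o(1)\Big)P_B(f).$$
Letting $\gamma\to0$ and then $\eta\to0$ completes the proof. \qed

\begin{thebibliography}{99}\small

\bibitem{Bar} B\'artfai, P. (1966). Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation. \emph{Studia Sci. Math. Hungar.} 1, 161--168.

\bibitem{BT} Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 1848--1869.

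\bibitem{BLW} Berkes, I., Liu, W. and Wu, W.B. (2014). Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 794--817.

\bibitem{CSW} Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2003). Donsker's theorem for self-normalized partial sums processes. \emph{Ann. Probab.} 31, 1228--1240.

\bibitem{EMZ} Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.

\bibitem{FGLS} Fan, X., Grama, I., Liu, Q. and Shao, Q.-M. (2019). Self-normalized Cram\'er type moderate deviations for martingales. \emph{Bernoulli} 25, 2793--2823.

\bibitem{FS} Fan, X. and Shao, Q.-M. (2023). Self-normalized Cram\'er type moderate deviations for martingales and applications. arXiv:2309.05266.

\bibitem{FK} Fang, X. and Koike, Y. (2023). From $p$-Wasserstein bounds to moderate deviations. \emph{Electron. J. Probab.} 28.

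\bibitem{FKS} Fang, X., Koike, Y. and Su, Z.-Y. (2026). Martingale central limit theorems in $p$-Wasserstein distance. arXiv:2609.11557.

\bibitem{FKK} Fujisaki, M., Kallianpur, G. and Kunita, H. (1972). Stochastic differential equations for the non linear filtering problem. \emph{Osaka J. Math.} 9, 19--40.

\bibitem{HH} Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its Application.} Academic Press.

\bibitem{JSW} Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} 31, 2167--2215.

\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An approximation of partial sums of independent RV's and the sample DF, I and II. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131; 34, 33--58.

\bibitem{LSSX} Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Sharp Cram\'er-type moderate deviation bounds for the self-normalized maximum of partial sums. arXiv:2610.21975.

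\bibitem{LSW} Liu, W., Shao, Q.-M. and Wang, Q. (2013). Self-normalized Cram\'er type moderate deviations for the maximum of sums. \emph{Bernoulli} 19, 1006--1027.

\bibitem{Major} Major, P. (1976). The approximation of partial sums of independent RV's. \emph{Z. Wahrsch. Verw. Gebiete} 35, 213--220.

\bibitem{MR} Merlev\`ede, F. and Rio, E. (2015). Strong approximation for additive functionals of geometrically ergodic Markov chains. \emph{Electron. J. Probab.} 20.

\bibitem{RS} Ra\v{c}kauskas, A. and Suquet, C. (2001). Invariance principles for adaptive self-normalized partial sums processes. \emph{Stochastic Process. Appl.} 95, 63--81.

\bibitem{RoS} Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} 41, 1410--1429.

\bibitem{S99} Shao, Q.-M. (1999). A Cram\'er type large deviation result for Student's $t$-statistic. \emph{J. Theoret. Probab.} 12, 385--398.

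\bibitem{Str} Strassen, V. (1967). Almost sure behavior of sums of independent random variables and martingales. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.} II, 315--343.

\bibitem{Zhai} Zhai, A. (2018). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probab. Theory Related Fields} 170, 821--845.

\end{thebibliography}

\end{document}
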